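\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The spectral central limit theorem for random Cantor strings]{A short proof of the spectral central limit theorem for random Cantor strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmoy, Croydon and Hambly showed that the eigenvalue counting function of a random Cantor string with Dirichlet$(\alpha,\alpha)$ weights satisfies a central limit theorem when $\alpha\le 59$, and that this breaks down at $\alpha=60$. We give a short proof of their theorem. Stopping the construction once leaves a sum of bounded independent variables, and this reduces both the strong law and the central limit theorem to the asymptotics of the mean and the variance. No limit theorem for branching processes, third moment estimate or numerical root finding is needed. The argument also shows that the central limit theorem fails for every $\alpha\geq 60$ and every boundary dimension, as those authors conjectured.
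\end{abstract}

\maketitle

\section{Introduction}

Let $N(\lambda)$ count the eigenvalues, up to $\lambda$, of the Dirichlet Laplacian $-\Delta$ on a bounded open set. Weyl's law expresses the leading term of $N$ through the volume of the set, and Berry \cite{Berry} proposed that a fractal boundary should be visible in the next term. The picture is clearest for open subsets of the line, known as fractal strings. Lapidus and Pomerance \cite{LP} identified the second term when the boundary is Minkowski measurable, and Hambly and Lapidus \cite{HL} obtained it almost surely for random self-similar strings. The fluctuations about this term were studied by Charmoy, Croydon and Hambly \cite{CCH}, who found a phase transition in the following model.

Fix $\gamma\in(0,1)$ and $\alpha\in\mathbb N$, and let $(T_1,T_2)$ have the Dirichlet$(\alpha,\alpha)$ distribution. Remove an open gap from $[0,1]$ so as to leave two intervals of lengths $T_1^{1/\gamma}$ and $T_2^{1/\gamma}$. Repeat this independently, to scale, inside every remaining interval. The union of the gaps is a random string, whose counting function we call $N_{\gamma,\alpha}$. Put
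\[
P(\theta)=\prod_{j=\alpha}^{2\alpha-1}(j+\theta)-\frac{(2\alpha)!}{\alpha!}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$ and $\alpha\in\mathbb N$. The following hold as $\lambda\to\infty$.

\noindent (i) There is a constant $C(\gamma,\alpha)>0$ such that
\[
\lambda^{-\gamma/2}\bigl(\pi^{-1}\lambda^{1/2}-N_{\gamma,\alpha}(\lambda)\bigr)\to C(\gamma,\alpha)\quad\text{almost surely.}
\]
(ii) If $\alpha\le 59$, then
\begin{equation}\label{eq:fluct}
\lambda^{\gamma/4}\Bigl(\lambda^{-\gamma/2}\bigl(\pi^{-1}\lambda^{1/2}-N_{\gamma,\alpha}(\lambda)\bigr)-C(\gamma,\alpha)\Bigr)
\end{equation}
converges in distribution to a centred normal law with variance in $(0,\infty)$.

\noindent (iii) If $\alpha\ge 60$, then $\eta=\max\{\Re\theta:P(\theta)=0,\ \Re\theta<1\}$ lies in $(1/2,1)$, and there is a periodic function $p_{\gamma,\alpha}$, not identically zero, such that
\[
\E N_{\gamma,\alpha}(\lambda)=\pi^{-1}\lambda^{1/2}-C(\gamma,\alpha)\lambda^{\gamma/2}+p_{\gamma,\alpha}(\log\lambda)\lambda^{\gamma\eta/2}+o(\lambda^{\gamma\eta/2}).
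\]
Moreover, \eqref{eq:fluct} does not converge in distribution.
\end{theorem}

\begin{remark}
(1) This contains \cite[Theorem 1.1]{CCH}, where part (iii) is obtained for $60\le\alpha\le80$ and $\gamma=1/2$. Its extension to all $\alpha\ge60$ and all $\gamma$ is conjectured in \cite[Remark 1.2(2)]{CCH}.\\
(2) Parts (i) and (ii) come from a result for general weights on the simplex, Theorem~\ref{thm:general}. Remark~\ref{rem:compare} compares this with \cite[Theorem 4.3]{CCH}.
\end{remark}

The proof in \cite{CCH} encodes the string as a general branching process. It uses Nerman's laws of large numbers \cite{Nerman} and a central limit theorem for such processes, whose hypotheses require a recursive third moment estimate. The transition is then located by computing the roots of eighty polynomials, and an oscillatory integral is evaluated numerically for each $\alpha$ from $60$ to $80$. Two other approaches to such fluctuations are known. Janson and Neininger \cite{JN} count the pieces in the underlying fragmentation by a continuous-parameter version of the contraction method. Iksanov, Kolesko and Meiners \cite{IKM} treat general branching processes through the martingale central limit theorem; see also \cite{KKM}.

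Our proof rests on the fact that $\pi^{-1}\lambda^{1/2}-N(\lambda)$ is a sum of fractional parts. It therefore obeys a deterministic bound, and it is subadditive in $\lambda^{1/2}$. If the construction is stopped at a suitable scale, the bound makes the contributions of the remaining pieces uniformly small. Once the variance is known to grow linearly, these pieces account for all of it, so whatever happened before the stopping is negligible without being estimated. The same decomposition gives the strong law along a sequence, and subadditivity fills in the rest. The transition between $59$ and $60$ comes from a monotonicity argument and inequalities that can be checked by hand.

Several ingredients are borrowed. Conditioning on an intermediate stage goes back at least to the work of Dvoretzky and Robbins \cite{DR} on the parking problem. It is also the first step in the branching process theorem of \cite{CCH}, and Daly and Wade \cite{DW} use it for Kakutani's splitting scheme. That two moments and a recursion should force normality is a principle of Pittel \cite{Pittel}. The renewal equations for the mean and variance, and the use of partial fractions, are as in \cite{JN,CCH}, and the appearance of the Riemann zeta function is as in \cite{LP}. The equation $P(\theta)=0$ and its threshold are also known from generalised quicksort \cite{CH}; see too \cite[Section 7]{JN}. We neither use nor reprove the results of \cite{CCH} on general branching processes and the continuum random tree.

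The paper has three further sections. Section~\ref{sec:clt} reduces the limit theorems to the first two moments, Section~\ref{sec:strings} computes these moments, and Section~\ref{sec:dirichlet} treats Dirichlet weights and proves Theorem~\ref{thm:main}.

\subsection*{Notation}
We write $\{y\}$ for the fractional part of $y$. The letter $c$ denotes a finite constant, which may depend on $\gamma$ and the law of the weights and may change from line to line.

\section{A central limit theorem from two moments}\label{sec:clt}

\subsection{Construction}
Fix $n\ge2$, $\gamma\in(0,1)$ and a random vector $T=(T_1,\dots,T_n)$ of positive weights with $\sum_iT_i=1$. Put $S=(1-\sum_iT_i^{1/\gamma})/(n-1)>0$. To each finite word $u$ in the letters $1,\dots,n$, attach an independent copy $(T(u),S(u))$ of $(T,S)$, the empty word carrying $(T,S)$ itself. Set $L_\emptyset=1$ and $L_{ui}=L_uT_i(u)$. The interval with address $u$ has length $L_u^{1/\gamma}$. It is divided into the intervals $u1,\dots,un$ and $n-1$ open gaps, each of length $S(u)L_u^{1/\gamma}$. The string is the union of all the gaps, and $N$ is its counting function.

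Let $\psi(\theta)=\E\sum_iT_i^\theta$, and let $H=\E\sum_u\delta_{L_u}$, a measure on $(0,1]$. For $\theta>1$ we have $\psi(\theta)<1$ and
\begin{equation}\label{eq:H}
\E\sum_{|u|=k}L_u^\theta=\psi(\theta)^k,\qquad \int t^\theta H(dt)=\frac1{1-\psi(\theta)}.
\end{equation}
Taking $\theta=1/\gamma$ shows that the gap lengths $\ell_1,\ell_2,\dots$ sum to $1$ almost surely. An interval of length $\ell$ has eigenvalues $(k\pi/\ell)^2$, $k\geq1$. Hence, in the variable $x=(\lambda^{1/2}/\pi)^\gamma$,
\begin{equation}\label{eq:X}
X(x):=\pi^{-1}\lambda^{1/2}-N(\lambda)=\sum_j\{\ell_jx^{1/\gamma}\},\qquad 0\le X(x)\le x^{1/\gamma}.
\end{equation}
Put $m(x)=\E X(x)$ and $v(x)=\Var X(x)$, so that $m(x)\le x^{1/\gamma}$ and $v(x)\le x^{2/\gamma}$. The function $X$ is c\`adl\`ag, and by bounded convergence so are $m$ and $v$.

Let $X_u$ be the copy of $X$ built from $u$ and its descendants. Write $\phi_u(y)=(n-1)\{S(u)y^{1/\gamma}\}$ and $\phi=\phi_\emptyset$, and note that $0\le\phi_u(y)\le\min(n,y^{1/\gamma})$. Grouping the gaps by address gives
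\begin{equation}\label{eq:rec}
X(x)=\sum_u\phi_u(xL_u)=\phi(x)+\sum_{i=1}^nX_i(xT_i).
\end{equation}

\subsection{Stopping the construction}
For $x>1$, let $A$ be the set of words $u$ with $xL_u>x^{\gamma/3}$. By Markov's inequality and \eqref{eq:H} with $\theta=1+\gamma/3$,
\begin{equation}\label{eq:A}
\E|A|\le cx^{1-\gamma^2/9}.
\end{equation}
Thus $A$ is a finite tree containing $\emptyset$. Let $\Lambda$ consist of the words outside $A$ whose parent is in $A$. Then $|\Lambda|\le n|A|$, and $\sum_{u\in\Lambda}L_u=1$ because the weights sum to $1$. By \eqref{eq:rec},
\begin{equation}\label{eq:split}
X(x)=\sum_{u\in A}\phi_u(xL_u)+\sum_{u\in\Lambda}m(xL_u)+Z,\qquad Z=\sum_{u\in\Lambda}\bigl(X_u(xL_u)-m(xL_u)\bigr).
\end{equation}

Let $\cF$ be the $\sigma$-algebra generated by $A$ and $(T(u))_{u\in A}$, so that $X(x)-Z$ is $\cF$-measurable. For a finite tree $a$, the event $A=a$ depends only on $(T(u))_{u\in a}$. Given $\cF$, the $X_u$ with $u\in\Lambda$ are therefore independent copies of $X$. Since $xL_u\le x^{\gamma/3}$ on $\Lambda$, the bound in \eqref{eq:X} shows that \emph{given $\cF$, the variable $Z$ is a sum of independent centred terms, each bounded by $x^{1/3}$}. Its conditional variance is
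\[
V=\sum_{u\in\Lambda}v(xL_u).
\]

Finally, suppose that $g$ is locally bounded on $[0,\infty)$ and $g(y)/y\to\kappa$ as $y\to\infty$. For each $\epsilon>0$, the function $|g(y)-\kappa y|-\epsilon y$ is bounded above. Summing over $\Lambda$ gives
\begin{equation}\label{eq:avg}
\Bigl|\sum_{u\in\Lambda}g(xL_u)-\kappa x\Bigr|\le\epsilon x+c_\epsilon|A|.
\end{equation}

\subsection{The law of large numbers}

\begin{proposition}\label{prop:lln}
If $m(x)/x\to C<\infty$, then $X(x)/x\to C$ almost surely and in $L^1$.
\end{proposition}

\begin{proof}
For $y\le x^{\gamma/3}$ we have $v(y)\le y^{2/\gamma}\le x^{2/3}y$. Hence $V\le x^{5/3}$ and $\E|Z|\le x^{5/6}$. By \eqref{eq:A}, \eqref{eq:split} and \eqref{eq:avg},
\[
|X(x)-Cx|\le\epsilon x+c_\epsilon|A|+|Z|,\qquad \E\bigl(|A|+|Z|\bigr)\le cx^{1-\gamma^2/9}.
\]
This gives convergence in $L^1$. It also gives almost sure convergence along $x_k=e^{\sqrt k}$, since $\sum_kx_k^{-\gamma^2/9}<\infty$.

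Fix a realisation for which the latter holds, and put $z_k=x_k^{1/\gamma}$, so that $z_{k+1}/z_k\to1$. The function $D(z)=X(z^\gamma)=\sum_j\{\ell_jz\}$ is subadditive, because the fractional part is. For all $z$ beyond some $z_*$, there is a $z_k\in[z/2,z]$ with $D(z_k)\le(C+1)z^\gamma$, and then $D(z)\le(C+1)z^\gamma+D(z-z_k)$. Repeating this until the argument drops below $z_*$, we get
\[
D(z)\le\frac{C+1}{1-2^{-\gamma}}\,z^\gamma+z_*,\qquad z\ge0.
\]
For $z_k\le z\le z_{k+1}$, both $D(z-z_k)$ and $D(z_{k+1}-z)$ are therefore $o(z^\gamma)$. Since
\[
D(z_{k+1})-D(z_{k+1}-z)\le D(z)\le D(z_k)+D(z-z_k),
\]
it follows that $D(z)/z^\gamma\to C$.
\end{proof}

\subsection{The central limit theorem}

\begin{proposition}\label{prop:clt}
If $v(x)/x\to\sigma^2<\infty$, then $x^{-1/2}(X(x)-m(x))$ converges in distribution to the centred normal law with variance $\sigma^2$.
\end{proposition}

\begin{proof}
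By \eqref{eq:A} and \eqref{eq:avg}, $V/x\to\sigma^2$ in $L^1$. The law of total variance then gives
\[
\E\bigl(X(x)-m(x)-Z\bigr)^2=v(x)-\E V=o(x),
\]
so it is enough to consider $x^{-1/2}Z$. If $\xi$ is centred, $|\xi|\le B$ and $|s|B\le1$, then Taylor's formula gives $|\E e^{is\xi}-e^{-s^2\E\xi^2/2}|\le|s|^3B\,\E\xi^2$. Apply this conditionally to each term of $Z$, with $B=x^{1/3}$ and $s=\tau x^{-1/2}$. For fixed $\tau$ and large $x$, we obtain
\[
\Bigl|\E\bigl(e^{i\tau Z/\sqrt x}\bigm|\cF\bigr)-e^{-\tau^2V/(2x)}\Bigr|\le|\tau|^3x^{-1/6}\,\frac Vx.
\]
Taking expectations shows that $\E e^{i\tau Z/\sqrt x}\to e^{-\tau^2\sigma^2/2}$.
\end{proof}

\section{Spectrum of random Cantor strings}\label{sec:strings}

\subsection{Mean and variance}
Define the c\`adl\`ag functions
\[
\varphi(x)=\E\phi(x),\qquad w(x)=\Var\Bigl(\phi(x)+\sum_im(xT_i)\Bigr).
\]
Conditioning on $T$ in \eqref{eq:rec} gives $v(x)=w(x)+\E\sum_iv(xT_i)$. After $k$ iterations the remainder is at most $x^{2/\gamma}\psi(2/\gamma)^k$, which tends to $0$. Together with the first equality in \eqref{eq:rec}, this shows that
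\begin{equation}\label{eq:mv}
m(x)=\int\varphi(xt)H(dt),\qquad v(x)=\int w(xt)H(dt).
\end{equation}

\begin{lemma}\label{lem:w}
If $m(x)=Cx+O(x^b)$ as $x\to\infty$ for some $b\in(0,1)$, then $w(x)\le c\min(x^{2b},x^{2/\gamma})$ for all $x>0$.
\end{lemma}

\begin{proof}
We have $|m(y)-Cy|\le cy^b$ and $\phi(y)\le ny^b$ for all $y>0$. Since $\sum_iCxT_i=Cx$ is not random, $m(xT_i)$ may be replaced by $m(xT_i)-CxT_i$ in the definition of $w$. Thus $w(x)\le cx^{2b}$. Also $w(x)\le v(x)\le x^{2/\gamma}$.
\end{proof}

The probability measure $\nu=\E\sum_iT_i\delta_{-\log T_i}$ has finite mean $\mu=-\E\sum_iT_i\log T_i$. Its renewal measure $\sum_{k\geq0}\nu^{*k}$ is the image of $tH(dt)$ under $t\mapsto-\log t$. The key renewal theorem \cite[Satz 2.5.3]{Alsmeyer} says that, if $\nu$ is non-lattice and $g$ is directly Riemann integrable on $\mathbb R$, then $\sum_k(g*\nu^{*k})(r)\to\mu^{-1}\int_{\mathbb R}g$ as $r\to\infty$. Let $f$ be c\`adl\`ag, with $|f(y)|\le c\min(y^{1-\epsilon},y^{1+\epsilon})$ for some $\epsilon>0$. Then $g(r)=e^{-r}f(e^r)$ is directly Riemann integrable, and so in the non-lattice case
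\begin{equation}\label{eq:krt}
\frac1x\int f(xt)H(dt)\to\frac1\mu\int_0^\infty f(y)\frac{dy}{y^2}\quad\text{as }x\to\infty.
\end{equation}

\subsection{Spectral asymptotics}
Recall that $X(x)=\pi^{-1}\lambda^{1/2}-N(\lambda)$ with $x=\pi^{-\gamma}\lambda^{\gamma/2}$.

\begin{theorem}\label{thm:general}
Suppose that $\nu$ is non-lattice. Then $X(x)/x\to C$ almost surely and in $L^1$, for a constant $C\in(0,\infty)$. If in addition
\begin{equation}\label{eq:rate}
m(x)=Cx+O(x^b)\quad\text{for some }b\in(0,1/2),
\end{equation}
then $x^{-1/2}(X(x)-Cx)$ converges in distribution to a centred normal law of finite variance $\sigma^2$. This variance is positive unless the multiset of weights $T_1,\dots,T_n$ is deterministic.
\end{theorem}

\begin{proof}
By \eqref{eq:mv} and \eqref{eq:krt}, $m(x)/x\to C=\mu^{-1}\int_0^\infty\varphi(y)y^{-2}dy\in(0,\infty)$, and Proposition~\ref{prop:lln} applies. Under \eqref{eq:rate}, Lemma~\ref{lem:w} allows us to take $f=w$ in \eqref{eq:krt}. Hence $v(x)/x\to\sigma^2=\mu^{-1}\int_0^\infty w(y)y^{-2}dy$. Since $m(x)-Cx=o(x^{1/2})$, Proposition~\ref{prop:clt} gives the normal limit.

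Suppose that $\sigma=0$. By right continuity $w\equiv0$, so $v\equiv0$ and the spectrum is deterministic. So are the gap lengths: the lowest eigenvalue identifies the longest gap, whose eigenvalues can be removed before repeating. Thus $Q(s)=\sum_j\ell_j^s$ is a positive constant for each $s\in\mathbb N$, and splitting at the root gives
\[
Q(s)\Bigl(1-\sum_iT_i^{s/\gamma}\Bigr)=(n-1)S^s\quad\text{almost surely.}
\]
It follows that $S=\lim_{s\to\infty}Q(s)^{1/s}$ is constant. All the power sums of $T_1^{1/\gamma},\dots,T_n^{1/\gamma}$ are then constant, and they determine the multiset of weights.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 4.3]{CCH} the extra hypothesis is phrased as convergence of $G(s)=\sum_k\nu^{*k}([0,s])-s/\mu$ at rate $e^{-\beta s}$, with $\beta>1/2$ in our time scale. It enters the proof there through \eqref{eq:rate}, which is obtained by integrating against $dG$. This step is valid when the rate is understood in total variation. Indeed, for $b\in(0,1/2)$ with $1-b<\beta$, the bound $\varphi(y)\le n\min(1,y^b)$ then gives
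\[
m(x)-Cx=\int_{[0,\infty)}\varphi(xe^{-s})e^s\,G(ds)-\frac x\mu\int_x^\infty\varphi(y)\frac{dy}{y^2}=O(x^b).
\]
We do not claim that a pointwise bound on $G$ alone implies \eqref{eq:rate}; for Theorem~\ref{thm:main} we verify \eqref{eq:rate} directly. On either reading, the hypothesis excludes deterministic weights. For these, $\nu^{*k}$ has at most $(k+1)^n$ atoms, so $G$ has a jump of size at least $(k+1)^{-n}$ at a time of order $k$.
\end{remark}

\section{Dirichlet distributions}\label{sec:dirichlet}

From now on $n=2$ and $T$ is Dirichlet$(\alpha,\alpha)$ with $\alpha\in\mathbb N$. Sums and products over $j$ run from $\alpha$ to $2\alpha-1$. With $P_0=\prod_j(j+1)=(2\alpha)!/\alpha!$, the Beta integral gives
\begin{equation}\label{eq:psi}
\psi(\theta)=\prod_j\frac{j+1}{j+\theta},\qquad\frac1{1-\psi(\theta)}=1+\frac{P_0}{P(\theta)}.
\end{equation}
At a root $\rho$ of $P$ we have $P'(\rho)=P_0\sum_j(j+\rho)^{-1}$. If $\Re\rho>0$, this has positive real part, so the root is simple.

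\subsection{Locating the roots}

\begin{lemma}\label{lem:roots}
If $\alpha\le59$, then every root of $P$ other than $1$ has real part less than $1/2$. If $\alpha\ge60$, then there is a root $\theta_0$ with $1/2<\Re\theta_0<1$, $\Im\theta_0>0$ and $|\theta_0|<10$, and every root other than $1,\theta_0,\bar\theta_0$ has real part less than $\Re\theta_0$.
\end{lemma}

\begin{proof}
For $r\ge1/2$ and $\tau\ge0$, the modulus and argument of $1/\psi(r+i\tau)$ are
\[
M(r,\tau)=\prod_j\frac{|j+r+i\tau|}{j+1},\qquad\Theta(r,\tau)=\sum_j\arctan\frac{\tau}{j+r}.
\]
The function $M$ is strictly increasing in each variable, $M(1,0)=1$, and $M\to\infty$ as $\tau\to\infty$. So the set where $M=1$ is the graph of a continuous, strictly decreasing function $\tau(r)$ on $[1/2,1]$, with $\tau(1)=0$. Since $\Theta$ increases strictly in $\tau$ and decreases in $r$, the function $a(r)=\Theta(r,\tau(r))$ is continuous and strictly decreasing, with $a(1)=0$. The roots in our quadrant are the points of the graph where $a(r)\in2\pi\mathbb Z$. We must therefore compare $a(1/2)$ with $2\pi$.

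Since $\prod_jj/(j+1)=1/2$, we have
\[
2M(\tfrac12,\tau)^2=\Pi(\tau^2+\tfrac14),\qquad\text{where }\Pi(q)=\prod_j\Bigl(1+\frac q{j(j+1)}\Bigr).
\]
Telescoping gives $\sum_j(j(j+1))^{-1}=1/(2\alpha)$ and $\sum_j(j(j+1))^{-2}\le\frac13\sum_j(j^{-3}-(j+1)^{-3})=7/(24\alpha^3)$. Using $y-y^2/2\le\log(1+y)\le y$, we get
\begin{equation}\label{eq:mod}
\frac q{2\alpha}-\frac{7q^2}{48\alpha^3}\le\log\Pi(q)\le\frac q{2\alpha}.
\end{equation}
The midpoint rule on $[\alpha,2\alpha]$ gives $0\le\log2-\sum_j(j+\frac12)^{-1}\le1/(12\alpha^2)$ and $\sum_j(j+\frac12)^{-3}\le3/(8\alpha^2)$. Using $y-y^3/3\le\arctan y\le y$, we get
\begin{equation}\label{eq:arg}
\tau\log2-\frac1{\alpha^2}\Bigl(\frac\tau{12}+\frac{\tau^3}8\Bigr)\le\Theta(\tfrac12,\tau)\le\tau\log2.
\end{equation}
Recall that $0.6931<\log2<0.6932$ and $6.2831<2\pi<6.2832$.

Let $\alpha\le59$. We claim that $\Pi(82.4)>2$. For $\alpha\le8$, the first factor already exceeds $2$. For $9\le\alpha\le59$, \eqref{eq:mod} gives $\log\Pi(82.4)\ge41.2\alpha^{-1}-990.2\alpha^{-3}$. This is concave in $1/\alpha$, and exceeds $3$ at $\alpha=9$ and $0.6934$ at $\alpha=59$, which proves the claim. Hence $\tau(1/2)^2<82.15<(2\pi/\log2)^2$, and $a(1/2)<2\pi$ by \eqref{eq:arg}.

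Let $\alpha\ge60$. As $9.105^2+\frac14<83.16$ and $83.16/120=0.693<\log2$, \eqref{eq:mod} shows that $\tau(1/2)>9.105$. By \eqref{eq:arg},
\[
a(\tfrac12)>\Theta(\tfrac12,9.105)>6.3106-\frac{96}{3600}>2\pi.
\]
Take $\theta_0=r+i\tau(r)$, where $r\in(1/2,1)$ solves $a(r)=2\pi$. Finally, $\Theta(r,9.5)\ge\Theta(\frac12,9.105)>2\pi$ by termwise comparison. Thus $\Im\theta_0<9.5$ and $|\theta_0|<10$.
\end{proof}

\subsection{Expansion of the mean}
Let $\mathcal R$ consist of the root $1$, together with $\theta_0$ and $\bar\theta_0$ when $\alpha\ge60$. Choose $b>0$ larger than the real parts of all the other roots. By Lemma~\ref{lem:roots}, we may take $b<1/2$ if $\alpha\le59$, and $b<\eta=\Re\theta_0$ if $\alpha\geq60$.

\begin{lemma}\label{lem:mean}
As $x\to\infty$,
\[
m(x)=\sum_{\rho\in\mathcal R}K_\rho x^\rho+O(x^b),\qquad\text{where }K_\rho=-\frac{\zeta(\gamma\rho)\,\E S^{\gamma\rho}}{\rho\sum_j(j+\rho)^{-1}}
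\]
and $\zeta$ is the Riemann zeta function.
\end{lemma}

\begin{proof}
Expand $P_0/P$ in partial fractions, and recall that $k!(\theta-\rho)^{-k-1}=\int_0^1t^{\theta-\rho-1}|\log t|^kdt$. By \eqref{eq:H}, \eqref{eq:psi} and the uniqueness of Laplace transforms, $H(dt)=\delta_1(dt)+h(t)dt$, where
\[
h(t)=\sum_{\rho\in\mathcal R}\frac{P_0}{P'(\rho)}t^{-\rho-1}+O(t^{-b-1}),\qquad0<t\le1.
\]
We insert this in \eqref{eq:mv}. For $0<\Re\rho\le1$, the bound $\varphi(y)\le\min(2,y^{1/\gamma})$ gives
\[
\int_0^1\varphi(xt)t^{-\rho-1}dt=x^\rho\Phi(\rho)+O(1),\qquad\Phi(\rho)=\int_0^\infty\varphi(y)y^{-\rho-1}dy.
\]
Taking $\rho=b$ shows that the error term in $h$ contributes $O(x^b)$, while the atom contributes $O(1)$. It remains to substitute $z=Sy^{1/\gamma}$ and use the identity $\int_0^\infty\{z\}z^{-s-1}dz=-\zeta(s)/s$, valid for $0<\Re s<1$ \cite[(2.1.5)]{Titchmarsh}. This gives $\Phi(\rho)=-\zeta(\gamma\rho)\E S^{\gamma\rho}/\rho$.
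\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\alpha\ge60$, then $K_{\theta_0}\ne0$ for every $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
The function $\zeta$ has no zero with $0<\Re s<1$ and $|\Im s|\le14$ \cite[Chapter 6]{Edwards}, so $\zeta(\gamma\theta_0)\neq0$. (For small $\gamma$, it is enough to know that $\zeta(0)=-1/2$.)

Next, $S=1-T_1^{1/\gamma}-(1-T_1)^{1/\gamma}$ is a concave function of $Y=2T_1-1$. It is even and vanishes at $Y=\pm1$. If $S_0$ is its value at $Y=0$, then $1-|Y|\le S/S_0\le1$. Thus $W=\log(S_0/S)$ satisfies
\[
0\le W\le\log\frac{1+|Y|}{1-Y^2}\le|Y|+\frac{Y^2}{1-Y^2}.
\]
The Beta integral gives $\E Y^2=1/(2\alpha+1)$ and $\E(Y^2/(1-Y^2))=1/(2\alpha-2)$. Hence $\E W\le\frac1{11}+\frac1{118}<\frac1{10}$. Since $|e^{-z}-1|\le|z|$ for $\Re z\ge0$,
\[
\bigl|\E(S/S_0)^{\gamma\theta_0}-1\bigr|\le|\theta_0|\,\E W<1,
\]
and so $\E S^{\gamma\theta_0}\ne0$.
\end{proof}

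\subsection{Application to the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights have a density, so $\nu$ is non-lattice and the multiset of weights is not deterministic. Theorem~\ref{thm:general} gives (i), with $C=K_1$ and $C(\gamma,\alpha)=\pi^{-\gamma}C$. The expression \eqref{eq:fluct} is then equal to $\pi^{-\gamma/2}x^{-1/2}(X(x)-Cx)$. If $\alpha\le59$, Lemma~\ref{lem:mean} gives \eqref{eq:rate}, and (ii) follows from Theorem~\ref{thm:general}.

Let $\alpha\ge60$. By Lemmas~\ref{lem:roots}, \ref{lem:mean} and~\ref{lem:nonzero}, we have $1/2<\eta<1$ and
\begin{equation}\label{eq:osc}
m(x)=Cx+2\Re\bigl(K_{\theta_0}x^{\theta_0}\bigr)+o(x^\eta),\qquad K_{\theta_0}\ne0.
\end{equation}
This is the expansion in (iii), with
\[
p_{\gamma,\alpha}(t)=-2\Re\bigl(K_{\theta_0}\pi^{-\gamma\theta_0}e^{i\gamma t\Im\theta_0/2}\bigr).
\]
Since $2\eta>1$, Lemma~\ref{lem:w} with exponent $\eta$, together with \eqref{eq:mv} and \eqref{eq:H}, gives $v(x)\le cx^{2\eta}$. Hence $x^{-\eta}(X(x)-Cx)$ is bounded in $L^2$ for $x\geq1$. If \eqref{eq:fluct} converged in distribution, then $x^{-\eta}(X(x)-Cx)$ would tend to $0$ in probability, and therefore in $L^1$. This contradicts \eqref{eq:osc}.
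\end{proof}

\end{document}
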